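# Multiple positive zeros of vertical systems: a series–parallel dichotomy and ∃ℝ-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Checa and Feliu showed that linear inequalities decide whether an augmented vertically parametrized system admits multiple positive zeros, provided a graph attached to the coefficient matrix is a forest. We extend this to all coefficient matrices with series–parallel matroid, a strictly larger class, using one formula of linear size. We then prove a converse. Among matrices with a positive kernel vector, the series–parallel ones are exactly those whose characteristic set is semilinear, and exactly those for which multiple zeros always force a singular zero. Finally, we show that the decision problem is NP-complete for series–parallel matrices and ∃ℝ-complete in general, even for bimolecular mass-action networks.

## 1. Introduction

An *augmented vertical system* is
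$$F=\big(C(a\star x^M),\;Lx-b\big),$$
where $C\in\mathbb R^{s\times m}$, $M\in\mathbb Z^{n\times m}$, and $L$ is a possibly empty real matrix with $n$ columns. The product $\star$, quotients, $\exp$ and $\log$ of vectors are taken coordinatewise.

We say that $F$ *admits multiple positive zeros* if it has two distinct zeros in $\mathbb R^n_{>0}$ for some $a\in\mathbb R^m_{>0}$ and some $b$. For the steady-state equations of a mass-action network this is *multistationarity*. We say that $F$ *admits a singular positive zero* if, for some such $a,b$, its Jacobian in $x$ has a nonzero kernel at a positive zero. For square systems this is the usual notion of a degenerate zero.

For a subspace $K\subseteq\mathbb R^E$ with $E$ finite, put $K_+=K\cap\mathbb R^E_{>0}$ and
$$T(K)=\{u/w: u\in K,\ w\in K_+\},\qquad \Lambda(K)=\{\rho:\exp\rho\in T(K)\}.$$
Let $\mathcal O_L$ be the set of nonzero $\delta\in\mathbb R^n$ that have the sign vector of an element of $\ker L$.

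### Previous results

Checa and Feliu [CF, Theorem 1.1] show that $F$ admits multiple positive zeros if and only if its *characteristic set*
$$\mathcal E_F=M^\top\mathcal O_L\cap\Lambda(\ker C)$$
is nonempty. They give a linear necessary condition for this that applies to every $F$.

Their main result is the following [CF, Theorems 3.11 and 3.13]. Row reduce $C$ to $(I\mid-\bar P)$. Obtain $P$ from $\bar P$ by keeping one representative of each block of positively proportional rows and of each block of proportional columns. If the bipartite graph of nonzero entries of $P$ is a forest, then $F$ admits multiple positive zeros if and only if one of finitely many linear systems is feasible. We call this hypothesis the *forest condition*.

Their theorem builds on the deficiency one, advanced deficiency and higher deficiency algorithms [Fe, El, Ji]; see [JS] for a survey. Later work on vertical systems gives bounds on the number of positive zeros [FH+] and characterizes generic consistency [CK]. To my knowledge, the forest condition has not been weakened, and the complexity of deciding multistationarity has not been determined.

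### New results

For $j\in E$, let $K/j$ be the image of $K$ under forgetting coordinate $j$, and let $K\backslash j=\{w\in\mathbb R^{E-j}:(w,0)\in K\}$. Write $\mathbf e_j$ for a unit vector. Consider four *reduction steps*, in which $i\ne j$ and $\gamma\neq0$.

| Step | Applies if | Replace $K$ by |
|---|---|---|
| loop | $\mathbf e_j\in K$ | $K\backslash j$ |
| coloop | $w_j=0$ for all $w\in K$ | $K/j$ |
| parallel | $\mathbf e_j-\gamma\mathbf e_i\in K$ | $K\backslash j$ |
| series | $w_j=\gamma w_i$ for all $w\in K$ | $K/j$ |

We call $K$ *series–parallel* if some sequence of steps removes all coordinates, and we call $C$ series–parallel if $\ker C$ is. Equivalently, the column matroid of $C$ has no $U_{2,4}$ or $M(K_4)$ minor [Br, Ox]. Since this class is closed under minors, a reduction sequence can be found greedily.

The *weak order* of $\rho\in\mathbb R^E$ is the list of signs of all differences $\rho_i-\rho_j$. A subset of $\mathbb R^E$ is *ordinal* if membership depends only on the weak order. It is *semilinear* if it is a finite Boolean combination of affine half-spaces.

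**Theorem A (linear criterion).** *Let $C$ be series–parallel and $K=\ker C$. Then $\Lambda(K)=T(K)$. This set is ordinal, and the explicit test of Section 3 decides membership with $O(m)$ comparisons. For all $M$ and $L$, the following are equivalent:*

1. *$F$ admits multiple positive zeros;*
2. *$F$ admits a singular positive zero;*
3. *$M^\top\delta$ passes the test for some $\delta\in\mathcal O_L$.*

*Condition 3 is the satisfiability of one Boolean combination of $O(m+n)$ linear equations and inequalities. Every matrix satisfying the forest condition is series–parallel. Some series–parallel matrices with a positive kernel vector fail the forest condition for every choice of pivot columns and blocks.*

**Theorem B (converse).** *Let $K=\ker C$ satisfy $K_+\ne\emptyset$. The following are equivalent:*

- *(a) $C$ is series–parallel;*
- *(b) $\Lambda(K)$ is ordinal;*
- *(c) $\Lambda(K)$ is semilinear;*
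- *(d) $\Lambda(K)=T(K)$;*
- *(e) for all $n,M,L$, if $F$ admits multiple positive zeros, then it admits a singular positive zero.*

If $K_+=\emptyset$, there are no positive zeros at all. For $M=I$ and $L$ empty we have $\mathcal E_F=\Lambda(K)\setminus\{0\}$. So Theorem A covers every nontrivial coefficient matrix whose characteristic sets can all be described by linear inequalities.

Theorem B does not by itself exclude a linear test that bypasses the characteristic set. The next theorem addresses such tests. The class $\exists\mathbb R\supseteq\mathrm{NP}$ consists of the problems that reduce in polynomial time to real solvability of polynomial equations and inequalities.

**Theorem C (complexity).** *Consider deciding, for rational $C$ and $L$, whether $F$ admits multiple positive zeros.*

1. *For series–parallel $C$ the problem is NP-complete. For series–parallel $C$ and fixed $n$ it is solvable in polynomial time.*
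2. *In general the problem is $\exists\mathbb R$-complete. Deciding multistationarity is $\exists\mathbb R$-complete already for mass-action networks with no conservation laws in which every reaction has at most two reactant and at most two product molecules. All positive steady states of the networks used in the hardness proof are nondegenerate.*

Suppose an exact criterion for all systems asked for the feasibility of one member of a family of rational linear systems, each of polynomial size and recognizable in polynomial time. Even if the family were exponentially large, part 2 would give $\mathrm{NP}=\exists\mathbb R$.

## 2. Zeros and ratios

The first statement below is [CF, Theorem 1.1]. Both are standard arguments in this area; see also [MF+].

**Lemma 1.** *Let $K=\ker C$. Then $F$ admits multiple positive zeros if and only if $M^\top\mathcal O_L$ meets $\Lambda(K)$. It admits a singular positive zero if and only if $M^\top\mathcal O_L$ meets $T(K)$.*

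*Proof.* Let $x\ne y$ be positive zeros. Then $\delta=\log(x/y)$ has the signs of $x-y\in\ker L$, and $\exp(M^\top\delta)=(a\star x^M)/(a\star y^M)\in T(K)$.

Conversely, let $\delta\neq 0$ have the signs of $v\in\ker L$, and let $\exp(M^\top\delta)\star w\in K$ with $w\in K_+$. Put $y_i=v_i/(e^{\delta_i}-1)$, or $y_i=1$ if $\delta_i=0$. Then $y$ and $y\star\exp\delta=y+v$ are positive zeros for $a=w/y^M$ and $b=Ly$.

For the second statement, let $x$ be a positive zero and $w=a\star x^M$. A vector $v$ lies in the kernel of the Jacobian exactly when $Lv=0$ and $w\star M^\top(v/x)\in K$. Taking $\delta=v/x$ gives one direction. For the other, given $\delta$, $v$ and $w$, put $x_i=v_i/\delta_i$ (or $1$ if $\delta_i=0$), $a=w/x^M$ and $b=Lx$. ∎

Replacing $u$ by $\alpha u+\beta w$ in the definition of $T(K)$ shows that
$$r\in T(K)\iff\alpha r+\beta\mathbf 1\in T(K)\qquad(\alpha\ne0,\ \beta\in\mathbb R).\tag{1}$$

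## 3. Proof of Theorem A

### The test

We follow the classical series–parallel reduction of electrical networks [Du], with planar cones in place of resistances. Here a *cone* is any subset of $\mathbb R^2$ closed under multiplication by positive scalars.

Given cones $Z_i$ for $i\in E$, call $(K,Z)$ *feasible* if there are $w,u\in K$ with $(w_i,u_i)\in Z_i$ for all $i$. Then $r\in T(K)$ if and only if $(K,Z)$ is feasible for
$$Z_i=\mathbb R_{>0}\,(1,r_i).$$

To test $r$, start with these rays and follow a reduction sequence of $K$. At each step do the following, and then discard $Z_j$.

| Step | Action |
|---|---|
| loop | reject if $Z_j=\emptyset$ |
| coloop | reject if $0\notin Z_j$ |
| parallel | replace $Z_i$ by the Minkowski sum $Z_i+\operatorname{sign}(\gamma)Z_j$ |
| series | replace $Z_i$ by $Z_i\cap\operatorname{sign}(\gamma)Z_j$ |

The vector $r$ *passes* if no step rejects.

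**Lemma 2.** *The vector $r$ passes if and only if $r\in T(K)$.*

*Proof.* We check that the problem before a step is feasible exactly when the step does not reject and the problem after it is feasible.

For a loop, $K=(K\backslash j)\times\mathbb R$. For a coloop, $K=(K/j)\times\{0\}$. These two cases are immediate.

In a series step, each vector of $K/j$ lifts uniquely to $K$, by $w_j=\gamma w_i$. The condition $(w_j,u_j)\in Z_j$ becomes $(w_i,u_i)\in\gamma^{-1}Z_j=\operatorname{sign}(\gamma)Z_j$.

In a parallel step, $w\in K$ if and only if replacing $w_i$ by $w_i+\gamma w_j$ and dropping $w_j$ gives a vector of $K\backslash j$. The possible values of $(w_i,u_i)+\gamma(w_j,u_j)$ form the cone $Z_i+\operatorname{sign}(\gamma)Z_j$.

Finally, the problem with no coordinates is feasible. ∎

**Lemma 3.** *Whether $r$ passes depends only on its weak order.*

*Proof.* Two vectors with the same weak order are related coordinatewise by an increasing bijection $\phi:\mathbb R\to\mathbb R$. Define a bijection $h$ of $\mathbb R^2$ by
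$$h(\xi,\eta)=(\xi,\ \xi\,\phi(\eta/\xi))\ \text{ for }\xi\ne0,\qquad h(0,\eta)=(0,\eta).$$
It commutes with multiplication by every real scalar and preserves the cyclic order of rays. As a bijection, it commutes with intersection.

It also commutes with sums of cones. Indeed, $Z+Z'$ is the union of the sets $\mathbb R_{>0}z+\mathbb R_{>0}z'$ over $z\in Z$ and $z'\in Z'$. If $z,z'$ are dependent, this set is $\{0\}$, a ray or a line, and $h$ is linear on their span. If they are independent, it is the union of the rays strictly between $z$ and $z'$ on the side not containing $-z$. In both cases its image is $\mathbb R_{>0}h(z)+\mathbb R_{>0}h(z')$.

So $h$ carries every cone in the run for $r$ to the corresponding cone in the run for $\phi(r)$. It preserves both rejection conditions. ∎

By Lemmas 2 and 3, $T(K)$ is ordinal. Since $\rho$ and $\exp\rho$ have the same weak order, $\Lambda(K)=T(K)$. Lemma 1 now gives the equivalence of conditions 1–3.

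### Size of the criterion

Sums and intersections of relatively open convex sets are relatively open and convex. So every cone in the test is $\emptyset$, $\{0\}$, $\mathbb R^2$, an open ray, a line, or an open sector of angle at most $\pi$. Up to sign, the rays defining a sum or an intersection are among those defining the two operands.

Each cone can therefore be stored as a label from a fixed finite list, together with at most two slopes taken from the $r_i$. By the proof of Lemma 3, the output label of a step and its choice of slopes depend only on the input labels and the weak order of at most four input slopes. Each step thus takes $O(1)$ comparisons and is described by a formula of constant size.

Introduce new variables for the output of each of the $m$ steps. Conjoin the formulas for the steps with
$$r=M^\top\delta,\qquad Lv=0,\qquad \operatorname{sign}v=\operatorname{sign}\delta,\qquad\delta\ne0 .$$
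This is the formula in Theorem A. Equivalently, each passing weak order and each nonzero sign vector give one linear system in $(\delta,v)$, and condition 3 says that one of these systems is feasible.

### Comparison with the forest condition

Write $K=\{(\bar P\mu,\mu)\}$, where $\mu$ is arbitrary. Each of the following operations on $\bar P$ is a reduction step that leaves a space of the same form:

- deleting a zero row (coloop) or a zero column (loop);
- deleting a row that is a nonzero multiple of another row, or has exactly one nonzero entry (series);
- deleting a column that is a nonzero multiple of another column, or has exactly one nonzero entry (parallel).

These steps take $\bar P$ to $P$. If the graph of $P$ is a forest, they then remove its vertices of degree at most one until nothing is left. So the forest condition implies that $C$ is series–parallel.

For strictness, let $C$ be the incidence matrix, with one row removed, of the digraph with the twelve arcs
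$$A\rightleftarrows I_k\rightleftarrows B\qquad(k=1,2,3).$$
Its kernel contains $\mathbf 1$. Six parallel steps, three series steps, two parallel steps and a coloop step reduce it completely.

A choice of pivot columns is a spanning tree, and the columns of $\bar P$ record the fundamental cycles. After relabelling, the tree joins $A$ to $B$ through $I_1$ by arcs $t,t'$, and $I_2,I_3$ are leaves. For $k=2,3$, let $f_k$ be an arc joining $I_k$ to whichever of $A,B$ is not its neighbour in the tree.

The submatrix of $\bar P$ with rows $t,t'$ and columns $f_2,f_3$ has no zero entry. The two rows have different supports, because of the arc opposite to $t$. The two columns have different supports, because of the tree arc at $I_2$. So this 4-cycle survives in the graph of every $P$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Theorem A gives (a)⇒(b). The implication (b)⇒(c) is clear, and Lemma 1 gives (d)⇒(e). It remains to prove (c)⇒(d) and (e)⇒(a).

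### (c) implies (d)

It suffices to show that $T=T(K)$ is ordinal. Let $\Delta$ be the set of vectors with a given weak order. Since $\Delta$ is connected, it suffices to show that membership in $T$ is locally constant on $\Delta$. By (1), we need only check this at points $r\in\Delta$ close to $\mathbf 1$.

Near the origin, the semilinear set $\Lambda(K)$ agrees with a set invariant under positive scaling. So for $r'$ near $\mathbf 1$ and $t$ near $1$, the vector $r'$ is in $T$ if and only if its coordinatewise $t$-th power is. Together with (1), this shows that the coordinatewise maps
$$\phi_{c,t}(\sigma)=(\sigma+c)^t-c\qquad(c\text{ near }0,\ t\text{ near }1)$$
preserve $\Delta$, $T$ and the complement of $T$ near $r$.

Let $\sigma_1,\dots,\sigma_k$ be the distinct values of $r$, and regard $\Delta$ as an open subset of $\mathbb R^k$. The derivative of $\phi_{c,t}(r)$ at $t=1$ is
$$v_c=\big((\sigma_i+c)\log(\sigma_i+c)\big)_{i=1}^k .$$
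These vectors span $\mathbb R^k$ as $c$ ranges over any small interval. Indeed, differentiating a relation $\langle\lambda,v_c\rangle\equiv0$ twice in $c$ gives $\sum_i\lambda_i/(\sigma_i+c)\equiv0$, which forces $\lambda=0$.

Choose small $c_1,\dots,c_k$ such that the $v_{c_i}$ form a basis. By the inverse function theorem,
$$(t_1,\dots,t_k)\mapsto\phi_{c_1,t_1}\circ\dots\circ\phi_{c_k,t_k}(r)$$
maps a small neighbourhood of $(1,\dots,1)$ onto a neighbourhood of $r$ in $\Delta$. Membership in $T$ is constant on that neighbourhood. ∎

### Three lemmas

Write $\overline T(K)$ for the closure of $T(K)$. A *certificate* for $r\in\mathbb R^E$ is a pair $p,q\in K^\perp$, not both zero, such that
$$p_i+r_iq_i>0\quad\text{whenever }(p_i,q_i)\ne(0,0).$$

The set $T(K)$ records the arguments of the complex vectors $w+\sqrt{-1}\,u$, so it is part of a coamoeba. The limiting argument in the next proof parallels the description of closures of coamoebas of linear spaces in [NS].

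**Lemma 4.** *For every subspace $K$, a vector $r$ has a certificate if and only if $r\notin\overline T(K)$.*

*Proof.* A certificate for $r$ is also a certificate for every nearby $r'$. If such an $r'$ were $u/w$ with $u\in K$ and $w\in K_+$, we would have
$$0=\langle p,w\rangle+\langle q,u\rangle=\sum_iw_i(p_i+r'_iq_i)>0.$$
So $r\notin\overline T(K)$.

Now suppose $r$ has no certificate. We show $r\in\overline T(K)$ by induction on $|E|$, the case $E=\emptyset$ being trivial.

The subspace $\{p+r\star q:p,q\in K^\perp\}$ contains no strictly positive vector. By Gordan's theorem, its orthogonal complement contains a nonzero $w\geq0$. Thus $w\in K$ and $r\star w\in K$.

Let $D=\{i:w_i=0\}\subsetneq E$, and let $K_D$ be the projection of $K$ to $\mathbb R^D$. A certificate for $r_D$ with respect to $K_D$ would extend by zeros to a certificate for $r$. So $r_D\in\overline T(K_D)$ by induction.

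Any $r'\in T(K_D)$ has the form $u'_D/w'_D$ with $u',w'\in K$ and $w'_D>0$. For small $\varepsilon>0$,
$$\frac{r\star w+\varepsilon u'}{w+\varepsilon w'}\in T(K),$$
and this vector tends to $(r_{E\setminus D},r')$ as $\varepsilon\to0$. Letting $r'\to r_D$ gives $r\in\overline T(K)$. ∎

**Lemma 5.** *Let $K_+\ne\emptyset$ and $j\in E$. Then $r\in\overline T(K\backslash j)$ if and only if $(r,t)\in\overline T(K)$ for all $t\in\mathbb R$.*

*Proof.* Let $r=u/w\in T(K\backslash j)$, and fix $v\in K_+$. For $\varepsilon>0$ the vector $\big((u,0)+\varepsilon tv\big)/\big((w,0)+\varepsilon v\big)$ lies in $T(K)$, and it tends to $(r,t)$ as $\varepsilon\to0$. Taking closures gives one direction.

If $r\notin\overline T(K\backslash j)$, take a certificate for it. Since $(K\backslash j)^\perp$ is the projection of $K^\perp$, the certificate lifts to a pair $p,q\in K^\perp$. If $p_j=q_j=0$, this pair is a certificate for every $(r,t)$.

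Otherwise we may assume $q_j\ne0$, after replacing $q$ by $q+\varepsilon p$ for a small $\varepsilon$. Choose $t$ with $p_j+tq_j>0$. Then $(p,q)$ is a certificate for $(r,t)$. In both cases Lemma 4 gives $(r,t)\notin\overline T(K)$. ∎

The third lemma is the familiar edge bound for simple series–parallel graphs.

**Lemma 6.** *The nonzero columns of a series–parallel matrix of rank $s\ge1$ span at most $2s-1$ distinct lines.*

*Proof.* This is clear for $s=1$. Otherwise use induction on the number of columns, and consider the first step of a reduction sequence. A loop or parallel step deletes a column without changing the rank or the set of lines.

A series or coloop step replaces the remaining columns by their images modulo the column $C_j$. In this case some linear functional is nonzero on $C_j$ and vanishes on all columns except $C_j$ and at most one more. So the rank drops by one, and the quotient map is injective on a subspace containing all but at most two columns. The number of lines therefore drops by at most two. ∎

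### (e) implies (a)

We first show that (e) implies $\Lambda(K)\subseteq\overline T(K)$. Suppose $\rho\in\Lambda(K)\setminus\overline T(K)$. Then $\rho\ne0$, since $0\in T(K)$.

Take a ball around $\rho$ disjoint from $\overline T(K)$. In it, choose $m$ linearly independent rational vectors whose open cone $Q$ contains $\rho$. The set $\overline T(K)$ is invariant under nonzero scaling, so it misses $Q\cup-Q$.

Clear denominators and take these vectors as the rows of $M$. Choose $L$ with $\ker L=\mathbb R\mathbf 1$. Then $M^\top\mathcal O_L=Q\cup-Q$, and Lemma 1 contradicts (e).

By continuity, the inclusion $\Lambda(K)\subseteq\overline T(K)$ gives
$$r\in\overline T(K)\ \text{ and }\ r>0\quad\Longrightarrow\quad\log r\in\overline T(K).\tag{2}$$

We now prove, by induction on $m=|E|$, that every $K$ with $K_+\ne\emptyset$ satisfying (2) is series–parallel. The case $m=0$ is trivial. There are no coloops, since $K_+\neq\emptyset$.

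Property (2) passes to every $K\backslash j$. Indeed, let $r\in\overline T(K\backslash j)$ be positive. By Lemma 5, $(r,e^t)\in\overline T(K)$ for all $t$. Hence $(\log r,t)\in\overline T(K)$ for all $t$, and Lemma 5 gives $\log r\in\overline T(K\backslash j)$. By induction,
$$K\backslash j\text{ is series–parallel whenever }(K\backslash j)_+\ne\emptyset.\tag{3}$$

*Case 1: a loop step applies at $j$.* Then $(K\backslash j)_+\ne\emptyset$, and (3) finishes the proof.

*Case 2: a series step applies, with $w_j=\gamma w_i$.* Then $\gamma>0$, and $T(K)$ is obtained from $T(K/j)$ by duplicating coordinate $i$. So $K/j$ has a positive vector and satisfies (2), and induction applies.

*Case 3: no series step applies, but $\mathbf e_j-\gamma\mathbf e_i\in K$ with $\gamma\ne0$.* The form $w_i+\gamma w_j$ does not vanish identically on $K$, so it is nonzero at some $w\in K_+$. We may assume it is positive there. Otherwise $\gamma<0$, and we exchange $i$ with $j$ and replace $\gamma$ by $1/\gamma$. The vector $w-w_j(\mathbf e_j-\gamma\mathbf e_i)$ then shows $(K\backslash j)_+\neq\emptyset$, and (3) finishes the proof.

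*Case 4: no step applies.* We derive a contradiction. Put $\ell=\dim K$.

The coordinate forms on $K$ are nonzero and pairwise nonproportional. So exactly one of them, say $w_j$, vanishes identically on a given facet of the cone $K\cap\mathbb R^E_{\ge0}$. A relative interior point of this facet shows $(K\backslash j)_+\ne\emptyset$.

By (3), the matrix obtained from $C$ by deleting column $j$ is series–parallel. Its rank is $(m-1)-(\ell-1)=m-\ell$. Since no loop or parallel step applies, $m\ge2$, and its $m-1$ columns are nonzero and pairwise nonproportional. Lemma 6 gives $m-1\le2(m-\ell)-1$, that is,
$$m\ge2\ell .$$

The $m$ rational functions $u_i/w_i$ on $K\times K$ are homogeneous of degree zero. They lie in a field of transcendence degree $2\ell-1<m$. So a nonzero polynomial $f$ vanishes on $T(K)$, and hence on $\overline T(K)$.

Since the coordinate forms are pairwise nonproportional, some $r\in T(K)$ has distinct coordinates. By (1) and (2),
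$$f\big(\log(r_1+c),\dots,\log(r_m+c)\big)=0\quad\text{for all large real }c.$$
Continue this identity analytically in $c$ along loops around the distinct points $-r_1,\dots,-r_m\in\mathbb C$. It follows that $f$ vanishes on a translate of $2\pi\sqrt{-1}\,\mathbb Z^m$. Hence $f=0$, a contradiction. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

### 5.1 Series–parallel matrices

For membership in NP, guess the weak order of $M^\top\delta$ and the sign vector of $\delta$. Run the test, and solve the resulting linear system in $(\delta,v)$.

For fixed $n$, the hyperplanes $\delta_i=0$ and $(M^\top\delta)_i=(M^\top\delta)_j$ cut $\mathbb R^n$ into polynomially many cells. These can be listed by linear programming, adding one hyperplane at a time. So all relevant guesses can be tried in polynomial time.

For hardness we reduce from 3SAT, with $L$ empty. For integer vectors $f,g$, consider the equation $ax^f-a'+a''x^{-g}=0$ with its own three parameters. In Lemma 1 it requires $w,w''>0$ with
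$$w(e^{f\cdot\delta}-1)+w''(e^{-g\cdot\delta}-1)=0.$$
Such $w,w''$ exist exactly when $f\cdot\delta$ and $g\cdot\delta$ have the same sign. We write this as $f\cdot\delta\sim g\cdot\delta$. A system of such trinomials imposes all its conditions simultaneously, and its block diagonal matrix $C$ is series–parallel.

Use a coordinate $\delta_0$, and a coordinate $\delta_i$ for each Boolean variable. Represent its two literals by the forms $\delta_i$ and $\delta_0-\delta_i$. For each $i\ge1$ impose
$$\delta_i\sim\delta_0,\qquad\delta_0-\delta_i\sim\delta_0,\qquad4\delta_i-\delta_0\sim4\delta_i-3\delta_0.$$
For each clause with literal forms $l_1,l_2,l_3$, impose $4(l_1+l_2+l_3)-3\delta_0\sim\delta_0$.

A nonzero solution has $\delta_0\ne0$, so we may scale to $\delta_0=1$. The conditions then say that each $\delta_i$ lies in $(0,\frac14)\cup(\frac34,1)$, and that each clause has a literal exceeding $\frac34$. This is possible exactly when the formula is satisfiable. Part 1 follows.

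### 5.2 Order types

The general problem is in $\exists\mathbb R$, because the existence of $a,x,y$ is an existential sentence. Exponents written in binary are handled by repeated squaring.

For hardness we use the following form of Mnëv's theorem [Mn, Sh]; see [Ma, §4] for an exposition.

> Given a sign $\chi_{ijk}\in\{\pm1\}$ for each triple of labels, it is $\exists\mathbb R$-complete to decide whether there are points $P_i\in\mathbb R^2$ with $\operatorname{sign}\det(P_j-P_i,P_k-P_j)=\chi_{ijk}$ for all triples.

Call a realization $P_1,\dots,P_N$ *sorted* if its first coordinates increase strictly. Deciding whether a sorted realization exists is also $\exists\mathbb R$-hard, by the following standard normalization.

Regard $\chi$ as an alternating function of its three labels. If $\chi$ is realizable, then the labels can be numbered $0,\dots,N$ so that $\chi_{0ij}=1$ for $0<i<j$: take a vertex of the convex hull and the angular order around it. Such a numbering can be found, or shown not to exist, in polynomial time by trying each label as $0$.

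Fix such a numbering. In any realization, translate $P_0$ to the origin. The other points lie in an open half-plane, so after a rotation $P_i=(\xi_i,\eta_i)$ with $\xi_i>0$. The points $(\eta_i/\xi_i,1/\xi_i)$ then form a sorted realization of $\chi$ restricted to $\{1,\dots,N\}$. Conversely, translate a sorted realization into the upper half-plane, invert this map, and add the origin as $P_0$.

### 5.3 A system whose zeros stay apart

Consider the following equations in the unknowns $x,y,g_1,g_2,g_3$, with positive parameters $\theta,a_1,\dots,a_4$:
$$g_1=\theta+x,\quad g_2=\theta+y,\quad g_3=x+y-2\theta,\quad a_1xy=a_2,\quad a_3xg_2^3=a_4yg_1^3.\tag{4}$$
For fixed parameters, a positive solution is determined by $x$.

**Lemma 7.** *Every positive solution of (4) is nondegenerate. Two positive solutions with $x<x'$ satisfy $x'-x>\theta$. For suitable parameters with $\theta=1$, there are two positive solutions.*

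*Proof.* Dividing the unknowns by $\theta$, we may assume $\theta=1$. Then $y=c/x$ for a constant $c>0$. The last equation prescribes the value of
$$\psi(x)=\log\frac{x(1+y)^3}{y(1+x)^3},$$
and
$$x\,\psi'(x)=2-\frac{3x}{1+x}-\frac{3y}{1+y}=\frac{2-4c-x-y}{(1+x)(1+y)}.$$
At a positive solution, $g_3>0$ gives $x+y>2$. So $\psi'(x)<0$, and the solution is nondegenerate.

Suppose $x<x'$ both give positive solutions. By Rolle's theorem, some $t\in(x,x')$ satisfies $t+c/t=2-4c$. Hence $c<\frac12$, and $t$ lies in the interval
$$\{\xi>0:\xi+c/\xi\le2\}=\big[1-\sqrt{1-c},\ 1+\sqrt{1-c}\,\big].$$
Neither $x$ nor $x'$ lies in this interval, so $x'-x>2\sqrt{1-c}>1$.

Finally, take $\theta=a_1=a_3=a_4=1$ and $a_2=\frac3{16}$. Then $(x,y)=(\frac1{12},\frac94)$ and $(x,y)=(\frac94,\frac1{12})$ give positive solutions. In each case $g_3=\frac13$, and both sides of the last equation equal $\frac{2197}{768}$. ∎

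### 5.4 Encoding an order type

Let $\chi$ be given on $\{1,\dots,N\}$. We add to (4) an unknown $z_{ij}$ for each pair $i<j$, and unknowns $p_\tau,q_\tau$ for each triple $\tau=(i<j<k)$. The new equations are
$$z_{ij}=\sum_{l=i}^{j-1}(\alpha_l+\beta_lx),\qquad p_\tau=\lambda_\tau\omega_\tau-\nu_\tau-x,\qquad q_\tau=\theta-p_\tau.\tag{5}$$
Here $\omega_\tau$ denotes the Laurent monomial $(z_{jk}/z_{ij})^{\chi_\tau}$, and $\alpha_l,\beta_l,\lambda_\tau,\nu_\tau$ are new positive parameters.

Each equation in (5) defines one new unknown explicitly. So the system is square, and its positive solutions are nondegenerate and determined by $x$.

**Lemma 8.** *The system (4)–(5) has two positive solutions for some positive parameters if and only if $\chi$ has a sorted realization.*

*Proof.* We mark a second set of values with primes. For positive $z,z'$,
$$\omega'_\tau>\omega_\tau\iff\chi_\tau\,(z_{ij}z'_{jk}-z'_{ij}z_{jk})>0.\tag{6}$$

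Suppose there are two positive solutions, with $x<x'$. Using $p'_\tau>0$, then Lemma 7, then $q_\tau>0$, we get
$$\lambda_\tau\omega'_\tau>\nu_\tau+x'>\nu_\tau+x+\theta>\lambda_\tau\omega_\tau .$$
Put $P_1=0$ and $P_j=(z_{1j},z'_{1j})$ for $j>1$. Then $P_j-P_i=(z_{ij},z'_{ij})$ for $i<j$. By (6), these points form a sorted realization of $\chi$.

Conversely, take a sorted realization. After a shear, its second coordinates also increase strictly. Define positive parameters by $(\alpha_l,\beta_l)=P_{l+1}-P_l$. Take two solutions $x<x'$ of (4) with $\theta=1$, and define $z,z'$ by (5).

The pair $(z_{ij},z'_{ij})$ is the image of $P_j-P_i$ under the linear map $(\xi,\eta)\mapsto(\xi+x\eta,\ \xi+x'\eta)$. This map has determinant $x'-x>0$, so (6) gives $\omega'_\tau>\omega_\tau$. Every ratio $z'_{ij}/z_{ij}$ lies in $(1,x'/x)$, and therefore
$$1<\omega'_\tau/\omega_\tau<x'/x.$$
So there is $\mu_\tau>0$ with $(\mu_\tau+x')/(\mu_\tau+x)=\omega'_\tau/\omega_\tau$.

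Put $\lambda_\tau=(\mu_\tau+x)/\omega_\tau$, and choose $\nu_\tau>0$ with $0<\mu_\tau-\nu_\tau<1$. Then $p_\tau=p'_\tau=\mu_\tau-\nu_\tau\in(0,1)$, so both solutions are positive. ∎

### 5.5 Passing to a bimolecular network

**Lowering the degree.** Introduce unknowns $h_1,\dots,h_4$ with the equations
$$h_1=b_1xg_2,\quad h_2=b_2g_2^2,\quad h_3=b_3yg_1,\quad h_4=b_4g_1^2,$$
and replace the last equation of (4) by $a_3h_1h_2=a_4h_3h_4$. Make each $\omega_\tau$ an unknown, with the equation $b_\tau\omega_\tau z_{ij}=z_{jk}$ if $\chi_\tau=1$, and $b_\tau\omega_\tau z_{jk}=z_{ij}$ otherwise. The new positive parameters $b_i,b_\tau$ only rescale $a_3,a_4,\lambda_\tau$.

**Making the system vertical.** Wherever an unknown $v$ occurs as a linear term without a parameter, replace that term by $c_vv$, using one new parameter $c_v$ for each such unknown. The substitution $v\mapsto v/c_v$ undoes this and only rescales the other parameters.

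Both changes preserve Lemma 8 and nondegeneracy. We now have a square vertical system $C(a\star x^M)=0$ of polynomial size, where $x$ again denotes the vector of all unknowns. It has the following properties:

- Its monomials have nonnegative exponents and degree at most two.
- The entries of $C$ lie in $\{0,\pm1,\pm2\}$, no column is zero, and each row has entries of both signs.
- The rows of $C$ are independent, because the equations can be ordered so that each contains a parameter absent from the earlier ones.

**The network.** We use the standard devices of intermediate species and annihilation reactions. Write $C=C^+-C^-$ for the positive and negative parts. Take species $X_i$ and $D_i$ for $i=1,\dots,n$.

For each column $j$, form a list $Y_{j,1},\dots,Y_{j,k_j}$ that contains $X_i$ exactly $M_{ij}+C^+_{ij}$ times and $D_i$ exactly $C^-_{ij}$ times, for every $i$. With new species $U_{j,t}$, take the reactions
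$$\sum_iM_{ij}X_i\xrightarrow{\,a_j\,}U_{j,1},\qquad U_{j,t}\to U_{j,t+1}+Y_{j,t}\ \ (t<k_j),\qquad U_{j,k_j}\to Y_{j,k_j},\qquad X_i+D_i\to0 .$$
Each side of each reaction has at most two molecules.

Consider any vector of reaction rates. The species $U_{j,t}$ are balanced exactly when all reactions of chain $j$ have a common rate $w_j$. Given this, $D_i$ is balanced exactly when $X_i+D_i\to0$ has rate $(C^-w)_i$. The net production of $X_i$ is then $(Cw)_i$.

So the kernel of the stoichiometric matrix has dimension $\dim\ker C=m-n$. There are $m+n+\sum k_j$ reactions and $2n+\sum k_j$ species. The stoichiometric matrix therefore has full row rank, and there are no conservation laws.

Under mass action, $w=a\star x^M$. For any positive $x$ and any rate constants, the equations for the $U_{j,t}$ and $D_i$ determine unique positive concentrations of these species. The Jacobian of those equations in those concentrations is triangular with nonzero diagonal.

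Hence the positive steady states correspond bijectively to the positive zeros of $C(a\star x^M)$, and they are nondegenerate. By Lemma 8, the network is multistationary if and only if $\chi$ has a sorted realization. This completes the proof of Theorem C. ∎
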